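\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathcal H_d}
\newcommand{\m}{\mathcal M_d}
\newcommand{\lm}{\underline{\mathcal M}_d}
\newcommand{\PP}{\mathcal P}
\newcommand{\ep}{\varepsilon}
\newcommand{\uF}{\overline F}
\newcommand{\lF}{\underline F}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A short proof of the covering and polarization asymptotics\\ on rectifiable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
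We give one elementary proof of the asymptotics of best covering and maximal Riesz polarization, constrained and unconstrained, on $(\h,d)$-rectifiable sets whose Minkowski content equals their Hausdorff measure. The result is due to Anderson, Reznikov, Vlasiuk, and White. Our proof assumes no earlier asymptotic formula, not even for the cube. We also show that for embedded sets and non-Euclidean norms the constant must be allowed to depend on the tangent plane, and prove the resulting formula for every norm.
\end{abstract}

\section{Introduction}

How closely can $N$ points approximate a compact set when $N$ is large? For a subset of $\R^d$ whose boundary has measure zero, the answer depends to first order only on the volume. This goes back to the work of Kolmogorov and Tikhomirov on $\ep$-entropy \cite{KT}, and was developed by Graf and Luschgy \cite{GL}, who raised the question for rectifiable sets. In the companion problem of Riesz polarization, one places $N$ charges so that the minimum of their potential on the set is as large as possible. Its asymptotics were found for smooth manifolds by Borodachov, Hardin, Reznikov, and Saff \cite{BHRS}, and for a class of rectifiable sets by Hardin, Petrache, and Saff \cite{HPS}.

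Anderson, Reznikov, Vlasiuk, and White \cite{ARVW} solved both problems for all compact $(\h,d)$-rectifiable sets with $\h(A)=\m(A)$. They verify the axioms of a short-range interaction \cite{HSV}, starting from the known asymptotics on Jordan-measurable sets. Frostman's lemma is used to compare the polarization of a set with that of its neighborhood, and the constrained problem relies on a further theorem from \cite{HPS}. Cohn and Salmon \cite{CS} independently obtained the case of unconstrained Euclidean covering from another system of axioms, using the theorems of Kirszbraun and Besicovitch.

The proof below needs none of these inputs. It rests on two observations. First, the Riesz potential raised to the power $-1/s$ is a $1$-Lipschitz function, which becomes the distance to the configuration when $s=\infty$. Polarization is thus a covering problem, and one argument serves for both. Second, all compact subsets of $\R^d$ can be handled directly. A well-chosen translate of a periodic configuration gives the upper bound, with the points inside the set. The same bound, applied to the complement of the set in a cube, gives the lower bound. Beyond basic measure theory, we use only that a rectifiable set is almost covered by countably many $C^1$ manifolds.

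Several ingredients are borrowed. Lemma~\ref{lem:fill} is the stability argument of \cite{ARVW} and \cite[Section~2]{CS}, which has its origin in work on best packing \cite{BHS}. Lemma~\ref{lem:local} is the short-range estimate of \cite{ARVW}, where the counting function for polarization also appears, in the study of fractals. Flat Lipschitz graphs are used in \cite{HPS}. Averaging over translates and passing to a complement are classical devices; the first is applied to packing in \cite{CS}. Negative powers of Riesz potentials serve as regularized distances in \cite{DFM}.

The theorems in \cite{ARVW} are stated for an arbitrary norm. When $d<p$ this needs a correction, which we give in Example~\ref{ex} and Theorem~\ref{thm:norms}. Aydin \cite{Ay} anticipated such a dependence on the tangent norm for quantization of measures, and covering densities are used to study Finsler manifolds in \cite{CC}.

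\section{Preliminaries}

Fix integers $1\leq d\leq p$ and a norm $\|\cdot\|$ on $\R^p$. A \emph{configuration} $\omega$ is a finite multiset in $\R^p$; its cardinality $\#\omega$ and unions of configurations count multiplicities, and $\omega_N$ has $N$ points. For a nonempty compact $A\subset\R^p$ and $s>d$, put
\[
 R(\omega,A)=\sup_{y\in A}\min_{x\in\omega}\|y-x\|,\qquad
 P_s(\omega,A)=\inf_{y\in A}\sum_{x\in\omega}\|y-x\|^{-s}.
\]
The \emph{constrained best covering radius} and \emph{constrained maximal polarization} are
\[
 \rho(A,N)=\inf_{\omega_N\subset A}R(\omega_N,A),\qquad
 \PP_s(A,N)=\sup_{\omega_N\subset A}P_s(\omega_N,A).
\]
Allowing all $\omega_N\subset\R^p$ gives the \emph{unconstrained} quantities $\rho^*(A,N)$ and $\PP_s^*(A,N)$.

\section{Notation}

The Euclidean norm is $|\cdot|$, and $B_r(A)$ is the closed Euclidean $r$-neighborhood of $A$. We write $\mathcal L_p$ for Lebesgue measure and $v_k$ for the volume of the Euclidean unit ball of $\R^k$, with $v_0=1$. The Euclidean Hausdorff measure $\h$ is normalized to agree with Lebesgue measure on $d$-dimensional planes. The set of $d$-dimensional subspaces of $\R^p$ is $G(p,d)$, and $\pi_V$ is the orthogonal projection onto $V\in G(p,d)$. Limits may take the values $0$ and $\infty$.

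\section{Main results on rectifiable sets}

We first recall the result from which \cite{ARVW} starts. It will be reproved along the way.

\begin{known}[\cite{KT,GL} for covering; \cite{BHRS,HPS} for polarization]\label{thm:jordan}
If $A\subset\R^d$ is compact with $\h(\partial A)=0$, and $s>d$, then $N^{1/d}\rho^*(A,N)\to\theta_d\h(A)^{1/d}$ and $N^{-s/d}\PP_s^*(A,N)\to\sigma_{s,d}\h(A)^{-s/d}$. The constants $\theta_d,\sigma_{s,d}\in(0,\infty)$ depend only on their indices and the norm.
\end{known}

\begin{defin}
A set in $\R^p$ is \emph{$(\h,d)$-rectifiable} if countably many Lipschitz images of subsets of $\R^d$ cover $\h$-almost all of it. The \emph{lower Minkowski content} of a compact set $A$ is
\[
 \lm(A)=\liminf_{r\downarrow0}\frac{\mathcal L_p(B_r(A))}{v_{p-d}\,r^{p-d}}.
\]
If the limit exists, it is denoted by $\m(A)$.
\end{defin}

The next two statements are the main theorems of \cite{ARVW} (Theorems 4 and 5; we refer to the arXiv version throughout). In both, the norm is Euclidean if $d<p$ and arbitrary if $d=p$. The remaining norms are treated in Theorem~\ref{thm:norms}.

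\begin{theorem}\label{thm:cov}
Let $A\subset\R^p$ be compact and $(\h,d)$-rectifiable, with $\h(A)=\m(A)$. Then
\[
 \lim_{N\to\infty}N^{1/d}\rho(A,N)=\lim_{N\to\infty}N^{1/d}\rho^*(A,N)=\theta_d\,\h(A)^{1/d}.
\]
\end{theorem}

\begin{theorem}\label{thm:pol}
For the same sets $A$ and every $s>d$,
\[
 \lim_{N\to\infty}\frac{\PP_s(A,N)}{N^{s/d}}=\lim_{N\to\infty}\frac{\PP_s^*(A,N)}{N^{s/d}}=\frac{\sigma_{s,d}}{\h(A)^{s/d}}.
\]
\end{theorem}

When $d=p$, every compact set satisfies the hypotheses. The proof also yields the equidistribution theorem of \cite{ARVW}.

\begin{corollary}\label{cor:distr}
Suppose in addition that $0<\h(A)<\infty$. If $N^{1/d}R(\omega_N,A)$ tends to the limit in Theorem~\ref{thm:cov}, or $N^{-s/d}P_s(\omega_N,A)$ tends to the limit in Theorem~\ref{thm:pol}, then $\frac1N\sum_{x\in\omega_N}\delta_x$ converges weak$^*$ to $\h(\cdot\cap A)/\h(A)$.
\end{corollary}

For $d<p$ and a general norm, there may be no constants for which Theorems~\ref{thm:cov} and~\ref{thm:pol} hold. The argument in \cite{ARVW} uses almost isometric charts from one fixed normed space $\R^d$, and these need not exist.

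\begin{example}\label{ex}
On $\R^4=\R^2\times\R^2$ let $\|(u,w)\|=\max\{|u|,\frac2{\sqrt\pi}|w_1|,\frac2{\sqrt\pi}|w_2|\}$. The unit ball is the product of a disc and a square, each of area $\pi$. The sets $Q_1=[0,1]^2\times\{0\}$ and $Q_2=\{0\}\times[0,1]^2$ both have $\mathcal H_2=\mathcal M_2=1$. This remains so if $\mathcal H_2$ and $\mathcal M_2$ are defined through $\|\cdot\|$, as in \cite{ARVW}: the unit balls of the two planes have equal area, and both $r$-neighborhoods have volume $(\pi+o(1))r^2$. However, by Kershner's theorem on covering by discs \cite{Ke}, and because squares tile the plane,
\[
 N\rho(Q_1,N)^2\to 2/\sqrt{27},\qquad N\rho(Q_2,N)^2\to 1/\pi<2/\sqrt{27}.
\]
The limits for polarization differ as well when $s$ is large. Indeed, $\PP_s\geq\rho^{-s}$ shows that the limit for $Q_2$ is at least $\pi^{s/2}$. The limit for $Q_1$ is the Euclidean constant $\sigma_{s,2}$, and $\sigma_{s,2}^{2/s}\to\sqrt{27}/2<\pi$ as $s\to\infty$ by \cite{RSV}. The coordinate projections have norm one, so the unconstrained quantities are the same as the constrained ones.
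\end{example}

The correct statement involves the approximate tangent plane $T_aA\in G(p,d)$, which is defined for $\h$-almost every $a\in A$.

\begin{theorem}\label{thm:norms}
Let the norm be arbitrary. For each $s\in(d,\infty]$ there is a continuous function $c_s\colon G(p,d)\to(0,\infty)$ such that every compact $(\h,d)$-rectifiable $A$ with $\h(A)=\m(A)$ satisfies
\[
 \lim_{N\to\infty}N^{1/d}\rho(A,N)=\Big(\int_Ac_\infty(T_aA)\,d\h(a)\Big)^{1/d},\qquad
 \lim_{N\to\infty}\frac{\PP_s(A,N)}{N^{s/d}}=\Big(\int_Ac_s(T_aA)\,d\h(a)\Big)^{-s/d},
\]
where $s<\infty$ in the second formula. The same holds for $\rho^*$ and $\PP_s^*$ with continuous functions $0<c_s^*\leq c_s$. If $V$ is the range of a projection of norm one, then $c_s^*(V)=c_s(V)$.
\end{theorem}

\section{Proofs}

Theorems~\ref{thm:cov} and~\ref{thm:pol} are proved in Sections~\ref{sec:soft}--\ref{sec:rect}; Section~\ref{sec:norms} is needed only for Theorem~\ref{thm:norms}. Rescaling the norm merely rescales the constants, so we assume $\kappa|x|\leq\|x\|\leq|x|$ with some $\kappa>0$.

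\subsection{Polarization as a covering problem}\label{sec:soft}

Fix $s\in(d,\infty]$, reading $d/s=0$ when $s=\infty$. Define
\[
 \Delta(y,\omega)=\Big(\sum_{x\in\omega}\|y-x\|^{-s}\Big)^{-1/s}\quad(s<\infty),\qquad
 \Delta(y,\omega)=\min_{x\in\omega}\|y-x\|\quad(s=\infty).
\]
This quantity is increasing and homogeneous of degree one in the distances $\|y-x\|$. It does not exceed any of them, and adding points to $\omega$ cannot increase it. The triangle inequality in $\ell^s$ gives
\begin{equation}\label{eq:triangle}
 \Delta(y,\omega\cup\omega')^{-1}\leq\Delta(y,\omega)^{-1}+\Delta(y,\omega')^{-1}.
\end{equation}

Call $\omega$ an \emph{$\ep$-net} of $A$ if $\Delta(y,\omega)\leq\ep$ for all $y\in A$. For a compact $A\subset X\subset\R^p$, let $n_X(A,\ep)$ be the least cardinality of an $\ep$-net of $A$ contained in $X$, and put
\[
 \lF_X(A)=\liminf_{\ep\downarrow0}\ep^dn_X(A,\ep),\qquad
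 \uF_X(A)=\limsup_{\ep\downarrow0}\ep^dn_X(A,\ep).
\]
We write $F_X(A)$ when these agree, and replace the subscript by a star when $X=\R^p$. The number $n_X(A,\ep)$ is increasing and subadditive in $A$, and decreasing in $X$. An $L$-Lipschitz map $f\colon X\to\R^p$ takes $\ep$-nets of $A$ to $L\ep$-nets of $f(A)$, so
\begin{equation}\label{eq:lip}
 \lF_{f(X)}(f(A))\leq L^d\lF_X(A),\qquad \uF_{f(X)}(f(A))\leq L^d\uF_X(A).
\end{equation}

For $X=A$, the quantity $e_N=\inf_{\omega_N\subset X}\sup_{y\in A}\Delta(y,\omega_N)$ equals $\rho(A,N)$ if $s=\infty$ and $\PP_s(A,N)^{-1/s}$ otherwise. For $X=\R^p$ it gives the starred versions. If $F_X(A)$ exists, then
\begin{equation}\label{eq:invert}
 \lim_{N\to\infty}Ne_N^d=F_X(A).
\end{equation}
Indeed, let $\ep=(b/N)^{1/d}$ with $0<b<\infty$ fixed and $N$ large. If $b>F_X(A)$, then $n_X(A,\ep)\leq N$, so $e_N\leq\ep$. If $b<F_X(A)$, then $n_X(A,\ep)>N$, so $e_N\geq\ep$. Theorems~\ref{thm:cov} and~\ref{thm:pol} therefore reduce to the single statement
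\begin{equation}\label{eq:goal}
 F_A(A)=F^*(A)=c_s\,\h(A),\qquad 0<c_s<\infty,
\end{equation}
with $\theta_d=c_\infty^{1/d}$ and $\sigma_{s,d}=c_s^{-s/d}$.

\begin{lemma}\label{lem:shift}
If each of the distances $\|y-x\|$, $x\in\omega$, grows by at most $h$, then $\Delta(y,\omega)$ grows by at most $h$. In particular, an $\ep$-net of $A$ is an $(\ep+h)$-net of $B_h(A)$.
\end{lemma}
\begin{proof}
Let $t=\Delta(y,\omega)$. If $t=0$, one of the distances is zero and the claim is clear. Otherwise all distances are at least $t$, so each grows by a factor of at most $1+h/t$. Hence so does $\Delta$.
\end{proof}

\begin{lemma}\label{lem:fill}
Let $D^k\subset A\subset X$, where $D^k$ and $A$ are compact and $\lm(D^k)\to\m(A)<\infty$. Then
\[
 \lF_X(A)\leq\liminf_{k\to\infty}\lF_X(D^k),\qquad \uF_X(A)\leq\liminf_{k\to\infty}\uF_X(D^k).
\]
\end{lemma}
\begin{proof}
For a compact $D\subset A$ and $r>0$, let $Z\subset A$ be a maximal set whose points are at Euclidean distance more than $2r$ from each other and from $D$. The balls $B_r(z)$, $z\in Z$, are disjoint and lie in $B_r(A)\setminus B_r(D)$. Thus
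\begin{equation}\label{eq:Z}
 A\subset B_{2r}(D\cup Z),\qquad
 \limsup_{r\downarrow0}r^d\,\#Z\leq\frac{v_{p-d}}{v_p}\big(\m(A)-\lm(D)\big)=:\delta(D).
\end{equation}
By Lemma~\ref{lem:shift}, $n_X(A,\ep+2r)\leq n_X(D,\ep)+\#Z$. Taking $r=\tau\ep$ with $\tau>0$ fixed gives
\[
 (1+2\tau)^{-d}\lF_X(A)\leq\lF_X(D)+\tau^{-d}\delta(D),
\]
and the same for $\uF_X$. Put $D=D^k$, and let $k\to\infty$ and then $\tau\to0$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $U$ be an open neighborhood of a compact set $E$. If $\omega_\ep$ are $\ep$-nets of $E$ with $O(\ep^{-d})$ points, along a sequence $\ep\to0$, then $\omega_\ep\cap U$ are $(1+o(1))\ep$-nets of $E$. Consequently, disjoint compact subsets $D_1,\dots,D_J$ of a compact set $A\subset X$ satisfy
\begin{equation}\label{eq:super}
 \lF_X(A)\geq\sum_j\lF_X(D_j).
\end{equation}
\end{lemma}
\begin{proof}
Uniformly in $y\in E$ we have $\Delta(y,\omega_\ep\setminus U)^{-1}=O(\ep^{-d/s})=o(\ep^{-1})$, so the first claim follows from \eqref{eq:triangle}. For \eqref{eq:super}, assume $\lF_X(A)<\infty$ and take minimal nets $\omega_\ep\subset X$ of $A$ with $\ep^d\#\omega_\ep\to\lF_X(A)$. Choose disjoint open neighborhoods $U_j$ of the $D_j$. The first claim gives $\liminf\ep^d\#(\omega_\ep\cap U_j)\geq\lF_X(D_j)$; now sum over $j$.
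\end{proof}

\subsection{Compact subsets of a plane}\label{sec:flat}

Let $V\in G(p,d)$. If $\omega$ consists of distinct points $z$ with multiplicities $\mu_z$, then
\begin{equation}\label{eq:vol}
 \h\{y\in V:\Delta(y,\omega)\leq t\}\leq C_0\,t^d\sum_z\mu_z^{d/s},
\end{equation}
where $C_0$ depends only on $s,d,\kappa$. For $s=\infty$ this is clear. For $s<\infty$, every $y$ in the set on the left satisfies $\sum_z\min\{1,\mu_z(t/\|y-z\|)^s\}\geq1$. Integrating over $V$ and using $\|y-z\|\geq\kappa|y-\pi_Vz|$, we get \eqref{eq:vol} with $C_0=\int_{\R^d}\min\{1,(\kappa|y|)^{-s}\}\,dy<\infty$.

\begin{proposition}\label{prop:flat}
There are constants $c_s(V),c_s^*(V)\in(0,\infty)$ such that every compact $K\subset V$ satisfies
\[
 F_K(K)=F_V(K)=c_s(V)\,\h(K),\qquad F^*(K)=c_s^*(V)\,\h(K).
\]
\end{proposition}
\begin{proof}
Let $X$ be either $V$ or $\R^p$. Choose orthonormal coordinates in $V$, and set $Q=[0,1]^d$ and $c=\lF_X(Q)$. By \eqref{eq:vol}, $c\geq1/C_0$.

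\medskip\noindent\textbf{Upper bound.}
Fix a $t$-net $\omega\subset X$ of $Q$ and put $\ell=\ep/t$. For each $u\in V$, the configuration $u+\ell\omega$ is an $\ep$-net of the cube $u+\ell Q$. Tile $V$ by such cubes, with $u$ running over any translate $\Lambda$ of $\ell\mathbb Z^d$. The cubes meeting $K$ lie in $V\cap B_{\ell\sqrt d}(K)$. Since $K$ is compact, there are at most $(\h(K)+o(1))\ell^{-d}$ of them as $\ep\to0$, uniformly in $\Lambda$. Using $u+\ell\omega$ for each of these cubes gives
\begin{equation}\label{eq:upper}
 \uF_X(K)\leq t^d\,\#\omega\cdot\h(K).
\end{equation}
In particular $c<\infty$. As $t^d\#\omega$ can be made arbitrarily close to $c$, we obtain $\uF_X(K)\leq c\,\h(K)$.

When $X=V$, the points can be kept in $K$. Let
\[
 G=\{u\in K:\ u+\ell\omega\subset K\}=K\cap\bigcap_{x\in\omega}(K-\ell x).
\]
Translation is continuous in $L^1(V)$, so $\h(G)\to\h(K)$ as $\ep\to0$. The average of $\#(\Lambda\cap G)$ over all translates $\Lambda$ is $\h(G)\ell^{-d}$; choose one that achieves at least the average. Every cube with $u\in G$ meets $K$, so only $o(\ell^{-d})$ of the cubes meeting $K$ have $u\notin G$. Cut each of these exceptional cubes into $\lceil\sqrt d/t\rceil^d$ subcubes of diameter at most $\ep$, and replace its configuration by one point of $K$ from every subcube that meets $K$. This adds $o(\ep^{-d})$ points and gives an $\ep$-net of $K$ contained in $K$. Hence \eqref{eq:upper} holds for $\uF_K(K)$ too, and $\uF_K(K)\leq c\,\h(K)$.

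\medskip\noindent\textbf{Lower bound.}
After a translation and a dilation we may assume $K\subset Q$. Choose compact sets $K_k\subset Q\setminus K$ with $\h(K_k)\to1-\h(K)$. By Fubini's theorem, $\m=\h$ on compact subsets of $V$. So Lemma~\ref{lem:fill} applies to $K\cup K_k\subset Q$, and with the upper bound it gives
\[
 c=\lF_X(Q)\leq\liminf_{k\to\infty}\big(\lF_X(K)+\uF_X(K_k)\big)\leq\lF_X(K)+c\,(1-\h(K)).
\]
Thus $\lF_X(K)\geq c\,\h(K)$. Finally, $\lF_K(K)\geq\lF_V(K)$.
\end{proof}

\subsection{Rectifiable sets}\label{sec:rect}

\begin{known}[{\cite[3.2.29]{Fe}, \cite[Lemma 11.1]{Si}}]\label{thm:C1}
An $(\h,d)$-rectifiable set $A\subset\R^p$ is contained, up to an $\h$-null set, in a countable union of $d$-dimensional $C^1$ submanifolds of $\R^p$.
\end{known}

\begin{lemma}\label{lem:graphs}
Let $A$ be compact and $(\h,d)$-rectifiable. For every $k\geq1$ there are finitely many disjoint subsets of $A$ of the form
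\[
 D_j=\{v+g_j(v):v\in K_j\},\qquad K_j\subset V_j\text{ compact},\quad V_j\in G(p,d),
\]
with $g_j\colon V_j\to V_j^\perp$ being $(1/k)$-Lipschitz in the Euclidean norm, such that $\sum_j\h(K_j)\to\h(A)$ as $k\to\infty$. Their union $D^k$ satisfies $\lm(D^k)\geq\sum_j\h(K_j)$. In particular, $\lm(A)\geq\h(A)$.
\end{lemma}
\begin{proof}
Near each of its points, a $C^1$ submanifold is the graph of a function with derivative of norm at most $1/k$ over a closed ball in the tangent plane. Composing with the nearest-point retraction onto the ball extends this function to the whole plane with Lipschitz constant $1/k$. By Theorem~\ref{thm:C1}, almost all of $A$ splits into countably many disjoint Borel subsets of these compact graphs. By inner regularity, we can choose compact subsets $D_j$ of finitely many of them so that $\sum_j\h(D_j)\to\h(A)$ as $k\to\infty$. For $K_j=\pi_{V_j}(D_j)$ we have $\h(K_j)\leq\h(D_j)\leq(1+1/k)^d\h(K_j)$, which gives the first claim.

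For small $r$, the sets $D_j+(V_j^\perp\cap B_r(0))$ are disjoint subsets of $B_r(D^k)$. By Fubini's theorem their volumes are $v_{p-d}r^{p-d}\h(K_j)$, which gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:cov} and~\ref{thm:pol}]
We prove \eqref{eq:goal}. For $p=d$ it is Proposition~\ref{prop:flat} with $V=\R^d$. Let the norm now be Euclidean. Each $V$ is then isometric to $\R^d$, so $c_s(V)=c_s$ depends only on $s$ and $d$.

Take the sets from Lemma~\ref{lem:graphs}. The projection $\pi_{V_j}$ is $1$-Lipschitz and maps $D_j$ onto $K_j$. By \eqref{eq:super}, \eqref{eq:lip}, and Proposition~\ref{prop:flat},
\[
 \lF^*(A)\geq\sum_j\lF^*(D_j)\geq\sum_jF_{V_j}(K_j)=c_s\sum_j\h(K_j).
\]
Letting $k\to\infty$ gives
\begin{equation}\label{eq:lower}
 \lF^*(A)\geq c_s\,\h(A).
\end{equation}
Since $n_{\R^p}\leq n_A$, it remains to show that $\uF_A(A)\leq c_s\h(A)$ when $\h(A)<\infty$. The map $v\mapsto v+g_j(v)$ is $(1+1/k)$-Lipschitz, so
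\[
 \uF_A(D^k)\leq\sum_j\uF_{D_j}(D_j)\leq(1+1/k)^d\sum_jF_{K_j}(K_j)=(1+1/k)^dc_s\sum_j\h(K_j).
\]
Also $\sum_j\h(K_j)\leq\lm(D^k)\leq\m(A)=\h(A)$, whence $\lm(D^k)\to\m(A)$. Lemma~\ref{lem:fill} now gives $\uF_A(A)\leq c_s\h(A)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:distr}]
The hypothesis says that $\ep_N=\sup_{y\in A}\Delta(y,\omega_N)$ satisfies $N\ep_N^d\to c_s\h(A)$. Let $U$ be open and $E\subset A\cap U$ compact. The proof of \eqref{eq:lower} did not use the Minkowski content, so \eqref{eq:lower} applies to $E$. By Lemma~\ref{lem:local}, $\liminf\ep_N^d\#(\omega_N\cap U)\geq c_s\h(E)$. Taking the supremum over $E$ gives $\liminf\#(\omega_N\cap U)/N\geq\h(A\cap U)/\h(A)$, and the portmanteau theorem applies.
\end{proof}

\subsection{Arbitrary norms}\label{sec:norms}

\begin{proof}[Proof of Theorem~\ref{thm:norms}]
Take $c_s(V)$ and $c_s^*(V)$ from Proposition~\ref{prop:flat}. Clearly $c_s^*\leq c_s$, and \eqref{eq:lip} gives equality if there is a projection of norm one onto $V$. Nearby planes differ by a rotation close to the identity, which has bi-Lipschitz constant close to $1$ for $\|\cdot\|$. So both functions are continuous, again by \eqref{eq:lip}. Write $I$ and $I^*$ for the integrals of $c_s(T_aA)$ and $c_s^*(T_aA)$ over $A$. By \eqref{eq:invert}, we must show that $F_A(A)=I$ and $F^*(A)=I^*$.

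Take the sets from Lemma~\ref{lem:graphs}. For almost every $a\in D_j$, the plane $T_aA$ is tangent to the manifold from which $D_j$ was cut, so it makes an angle of at most $1/k$ with $V_j$. As $c_s$ and $c_s^*$ are uniformly continuous and bounded away from zero,
\[
 \sum_jc_s(V_j)\h(K_j)\to I,\qquad \sum_jc_s^*(V_j)\h(K_j)\to I^*\qquad(k\to\infty).
\]
The map $\Phi_j(x)=x+g_j(\pi_{V_j}x)$ of $\R^p$ sends $K_j$ onto $D_j$ and has inverse $x-g_j(\pi_{V_j}x)$. Both maps are $L$-Lipschitz for $\|\cdot\|$, where $L=1+1/(\kappa k)$. By \eqref{eq:lip},
\[
 L^{-d}c_s^*(V_j)\h(K_j)\leq\lF^*(D_j)\leq\uF^*(D_j)\leq L^dc_s^*(V_j)\h(K_j),\qquad
 \uF_A(D_j)\leq L^dc_s(V_j)\h(K_j).
\]
Now \eqref{eq:super} gives $\lF^*(A)\geq I^*$, which settles the case $\h(A)=\infty$. If $\h(A)<\infty$, Lemma~\ref{lem:fill} gives $\uF^*(A)\leq I^*$ and $\uF_A(A)\leq I$ as before. By \eqref{eq:super} with $X=A$, the remaining inequality $\lF_A(A)\geq I$ will follow from
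\begin{equation}\label{eq:piece}
 c_s(V_j)\,\h(K_j)\leq L^d\,\lF_A(D_j).
\end{equation}
That is, we must check that points of $A$ lying off the graph give no advantage.

Fix $\tau,\beta\in(0,1)$. Choose a compact $E\subset A\setminus D_j$ such that $D=D_j\cup E$ has $\delta(D)<\beta\tau^d$ in \eqref{eq:Z}. This is possible because $\lm(D)\geq\h(D)$ by Lemma~\ref{lem:graphs}, and $\m(A)=\h(A)$. For $r=\tau\ep$ and small $\ep$, the set $Z$ in \eqref{eq:Z} then has at most $\beta\ep^{-d}$ points.

Along a sequence $\ep\to0$, take $\ep$-nets $\omega\subset A$ of $D_j$ with $\ep^d\#\omega\to\lF_A(D_j)<\infty$. Move each point by at most $2r$ into $D\cup Z$, delete the points that land in $E$, and apply $\Phi_j^{-1}$. By Lemmas~\ref{lem:shift} and~\ref{lem:local}, for small $\ep$ the result is a $t$-net $\omega'\cup\omega''$ of $K_j$, where $t=L(1+3\tau)\ep$. Here $\omega'\subset K_j$, while $\omega''$ has at most $\beta\ep^{-d}$ distinct points. By H\"older's inequality, their multiplicities satisfy
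\[
 \sum_z\mu_z^{d/s}\leq(\#\omega)^{d/s}(\beta\ep^{-d})^{1-d/s}\leq C\beta^{1-d/s}\ep^{-d},
\]
where $C$ denotes constants independent of $\ep,\tau,\beta$.

Let $S=\{y\in K_j:\Delta(y,\omega'')\leq t/\tau\}$, and let $Y\subset S$ be a maximal set with mutual Euclidean distances greater than $t$. The discs $V_j\cap B_{t/2}(y)$, $y\in Y$, are disjoint, and $\Delta(\cdot,\omega'')\leq2t/\tau$ on them by Lemma~\ref{lem:shift}. So \eqref{eq:vol} gives $\#Y\leq C\tau^{-d}\beta^{1-d/s}\ep^{-d}$. The set $Y$ is a $t$-net of $S$, and \eqref{eq:triangle} shows that $\Delta(y,\omega')\leq t/(1-\tau)$ for $y\in K_j\setminus S$. Hence $\omega'\cup Y\subset K_j$ is a $t/(1-\tau)$-net of $K_j$, and Proposition~\ref{prop:flat} yields
\[
 c_s(V_j)\,\h(K_j)\leq L^d\Big(\frac{1+3\tau}{1-\tau}\Big)^d\big(\lF_A(D_j)+C\tau^{-d}\beta^{1-d/s}\big).
\]
Letting $\beta\to0$ and then $\tau\to0$ proves \eqref{eq:piece}.
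\end{proof}

\end{document}
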